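\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{con}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\dd}{\mathcal{D}}
\newcommand{\ff}{\mathcal{F}}
\newcommand{\hh}{\mathcal{G}}
\newcommand{\bb}{\mathcal{B}}
\newcommand{\uE}{\underline{E}}
\newcommand{\uM}{\underline{M}}
\newcommand{\uK}{\underline{K}}
\newcommand{\uC}{\underline{C}}
\newcommand{\uz}{\underline{\zz}}
\newcommand{\ucd}{\underline{\mathrm{cd}}\,}
\newcommand{\lie}{\mathrm{Lie}}
\DeclareMathOperator{\holim}{holim}
\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\res}{res}
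\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\coind}{coind}

\title{Convergence of Postnikov towers for homotopy fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 55P91; Secondary 20E18, 20J06}

\begin{document}

\begin{abstract}
Fausk proved that his homotopy fixed points of pro--$G$--spectra agree with those of Davis when the profinite group $G$ has finite virtual cohomological dimension. We determine exactly the groups for which the two constructions agree. They are the groups that have finite Bredon dimension for their finite subgroups and in which the identity is a $P$--point among the elements of finite order. For countably based groups and for virtually torsion-free groups this is equivalent to finite virtual cohomological dimension. In general it is strictly weaker. The main step generalizes Serre's theorem on the cohomological dimension of torsion-free groups. Finally, we extend the classification to all compact Hausdorff groups.
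\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the relation between two constructions of homotopy fixed points for a profinite group $G$, and more generally for a compact Hausdorff group. The first is the right derived functor $X^{hG}$ of the fixed points, studied for discrete $G$--spectra by Davis \cite{dav}. The second is due to Fausk \cite{fau}, who uses a model structure on pro--$G$--spectra in which every object is equivalent to its Postnikov tower. The spectrum associated to his construction is the target of the natural map
\[ \gamma_X \colon X^{hG} \longrightarrow \holim_n \, (P_n X)^{hG}. \]
It is this target that has an explicit formula, and to which the homotopy fixed point spectral sequence converges. We call $G$ \emph{convergent} if $\gamma_X$ is an equivalence for every $X$. Fausk's comparison results say that profinite groups of finite virtual cohomological dimension and compact Lie groups are convergent \cite[Section 11.3]{fau}. We replace these hypotheses by one that is necessary and sufficient.

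We begin with profinite groups. The finite subgroups of $G$ have a classifying pro--space, and we write $\ucd G$ for its dimension in Bredon cohomology. We say that $G$ has \emph{sparse torsion} if, for every sequence of open normal subgroups $N_i$, there is an open subgroup whose elements of finite order all lie in $\bigcap_i N_i$. In Corollary \ref{cor:leftcomplete} we show that Postnikov towers converge if $\ucd G$ is finite and $G$ has sparse torsion.

The converse rests on Theorem \ref{thm:serre}. It says that $\ucd G$ is finite as soon as every cohomology class of some fixed degree vanishes on an open subgroup of bounded index. The subgroup is allowed to depend on the class, and $G$ need not be virtually torsion-free.

Our main result is Theorem \ref{thm:main}: \emph{a profinite group $G$ is convergent if and only if $\ucd G$ is finite and $G$ has sparse torsion.} The theorem also shows that convergence is equivalent to left completeness of the category of discrete $G$--spectra, and to left completeness of the derived category of discrete $G$--modules.

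One might expect finite virtual cohomological dimension to be necessary for convergence. In Corollary \ref{cor:vcd} we prove that it is, provided $G$ is countably based or virtually torsion-free. This covers the absolute Galois group of every field. In Theorem \ref{thm:example} we show that it is not necessary in general: there is a convergent pro--$p$ group of weight $\aleph_1$ all of whose open subgroups contain torsion.

In Theorem \ref{thm:compact} we show that a compact Hausdorff group is convergent if and only if it is an extension of a compact Lie group by a convergent profinite group.

Sufficient conditions for convergence go back to Thomason \cite{tho}. Davis lists those used for discrete $G$--spectra in \cite[Section 1.2]{dav2}; the only one that applies to all $X$ is finite virtual cohomological dimension. The same hypothesis appears in the work of Clausen and Mathew \cite[Proposition 2.10, Corollary 4.28]{cm} and in recent work such as \cite{bar,fuh}. Failure of convergence was known in examples, notably $\prod_{\mathbb N}\zz/2$ \cite[Example 2.1.30]{mv}; see also Neeman \cite{nee}. We take from these examples the idea of testing on a sum of Eilenberg--Mac\,Lane objects. For derived categories, a bound on the derived functors of countable products implies left completeness \cite{hx}, \cite[Proposition 8.14]{ant}. This gives the implication from (5) to (3) in Theorem \ref{thm:main}. We know of no earlier necessary and sufficient condition for convergence.

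Theorem \ref{thm:serre} extends Serre's theorem that a torsion-free profinite group of finite virtual cohomological dimension has finite cohomological dimension \cite{ser}. Its proof uses the product construction from Serre's proof for discrete groups \cite[VIII.3]{bro}; compare \cite{sym} for permutation complexes over profinite groups. It also uses Schwarz's join classes \cite{sch}, and an induction over Weyl groups of finite subgroups in the manner of Kropholler and Mislin \cite{km}.

\section{Homotopy fixed points and Postnikov towers}

We fix notation and record a first consequence of convergence. In this section $G$ is a compact Hausdorff group.

\subsection{Cofree $G$--spectra}

Let $\lie(G)$ be the set of closed normal subgroups $N$ such that $G/N$ is a Lie group. Let $\overline{\lie(G)}$ be the set of closed subgroups that contain such an $N$. The letters $N$, $N'$ and $N_i$ always denote members of $\lie(G)$. For profinite $G$ these are the open normal subgroups.

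A $G$--spectrum is an orthogonal $G$--spectrum on a trivial universe, considered in the $\overline{\lie(G)}$--model structure of \cite{fau}. Up to homotopy it is a diagram of spectra $G/H\mapsto X^H$, for $H\in\overline{\lie(G)}$. We work in the associated $\infty$--category, so all functors are derived. Homotopy limits, homotopy colimits and the Postnikov fiber sequences $C_nX\to X\to P_{n-1}X$ are formed on each $X^H$ separately. We say that $X$ is bounded above if $X\simeq P_nX$ for some $n$.

The underlying homotopy groups of $X$ are $\Pi_iX=\colim_N\pi_iX^N$. A map is an \emph{underlying equivalence} if it induces an isomorphism on them. Localization at the underlying equivalences exists \cite[Theorem 5.8]{fau} and is written $X\to X_f$. The local objects are called \emph{cofree}. They form a category $\dd(G)$ that is closed under homotopy limits. We put $X^{hH}=(X_f)^H$.

If $G$ is profinite, then $\dd(G)$ is the category of hypercomplete sheaves of spectra on finite $G$--sets. This is also the category presented by discrete $G$--spectra, and $X^{hG}$ is Davis' homotopy fixed point spectrum \cite{dav}.

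Let $E_N$ be the realization of the simplicial space $[k]\mapsto (G/N)^{k+1}$.

\begin{pro}[{\cite[Proposition 10.6]{fau}}]\label{pro:formula}
For bounded above $X$ there is a natural equivalence $X_f\simeq\hocolim_N F(E_{N+},X)$.
\end{pro}

In particular, if $X\simeq P_nX$, then $X_f\simeq P_n(X_f)$. Hence $\dd(G)$ has a t-structure with truncations $(P_nX)_f$. Its connective objects are those with $\Pi_i=0$ for $i<0$. It is \emph{left complete} if truncation gives an equivalence $\dd(G)\to\lim_n\dd(G)_{\leq n}$.

\subsection{The comparison map}

\begin{defn}
The group $G$ is \emph{convergent} if the map
\[\gamma_X\colon X^{hG}\to\holim_n(P_nX)^{hG}\]
is an equivalence for every $G$--spectrum $X$.
\end{defn}

For a pro--$G$--spectrum $\{Y_b\}$, Davis' construction is $\holim_bY_b^{hG}$ and the spectrum associated to Fausk's is $\holim_{b,n}(P_nY_b)^{hG}$ \cite[Section 11]{fau}. So the natural map between them is an equivalence for all pro--$G$--spectra exactly when $G$ is convergent.

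\begin{lem}\label{lem:test}
Let $G$ be convergent and let $0<d_1<d_2<\cdots$. For each $n$, let $Y_n$ be a $G$--spectrum whose fixed point spectra have homotopy only in degree $d_n$, and let $x_n\in\pi_0Y_n^{hG}$. Then there is an $L\in\lie(G)$ such that every $x_n$ restricts to zero in $\pi_0Y_n^{hL}$.
\end{lem}

\begin{proof}
Let $X=\bigvee_nY_n$. Each $P_kX$ is a finite product of the $Y_n$, so the target of $\gamma_X$ is $\prod_nY_n^{hG}$. Hence there is an $x\in\pi_0X^{hG}$ that projects to $x_n$ for every $n$. Since $\colim_L\pi_0X^{hL}=\Pi_0X=0$, the class $x$ vanishes on some $L$. So do its projections.
\end{proof}

\section{Finite subgroups of a profinite group}

We define the two conditions that appear in the main theorem and prove that together they are sufficient. From here through Section \ref{sec:main} the group $G$ is profinite. Modules are discrete and cohomology is continuous. A group has finite cohomological dimension if its cohomology with all coefficients vanishes above some fixed degree.

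\subsection{Bredon dimension}

A \emph{coefficient system} $\uM$ is a contravariant functor to abelian groups from the orbits $G/H$ with $H$ open. We extend it additively to finite $G$--sets. A finite $G$--set $A$ gives a projective coefficient system $\uz[A]$ with values $\zz[A^H]$. We write $\uz$ for the constant system. If $\ff$ is a family of open subgroups, then $\zz_{\ff}\subset\uz$ denotes the system with value $\zz$ at the members of $\ff$ and value $0$ elsewhere.

\begin{con}
Let $A_N$ be the finite $G$--set of all cosets $gFN$, where $g\in G$ and $F$ is a finite subgroup of $G$. Let $\uE_N$ be the realization of $[k]\mapsto A_N^{k+1}$. Taking $F=1$ gives the subcomplex $E_N\subset\uE_N$. For $N'\leq N$, multiplication of cosets by $N$ gives a map of pairs $(\uE_{N'},E_{N'})\to(\uE_N,E_N)$.

Let $\ff_N$ be the family of open subgroups contained in $FN$ for some finite $F$. The space $(\uE_N)^H$ is contractible if $H\in\ff_N$ and is empty otherwise. So the cellular chains of $\uE_N$ form a projective resolution of $\zz_{\ff_N}$, and Bredon cohomology is given by
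\[ H^s_G(\uE_N;\uM)=\Ext^s(\zz_{\ff_N},\uM). \]
\end{con}

\begin{defn}
The \emph{Bredon dimension} $\ucd G$ is the least $e\leq\infty$ such that $\colim_NH^s_G(\uE_N;\uM)=0$ for all $s>e$ and all $\uM$.
\end{defn}

For an open subgroup $U$ we have $H^s_U(\uE_N;\uM)=H^s_G(\uE_N;\uM(G/U\times-))$. Hence
\[ \colim_NH^s_U(\uE_N;\uM)=0\quad\text{for } s>\ucd G. \tag{$*$} \]

\subsection{Sparse torsion}

\begin{defn}
The group $G$ has \emph{sparse torsion} if for every sequence $N_1,N_2,\dots$ of open normal subgroups there is an open subgroup whose elements of finite order all lie in $\bigcap_iN_i$.
\end{defn}

In topological terms, the identity is a $P$--point of the subspace of elements of finite order. A virtually torsion-free group has sparse torsion. The converse holds if $G$ is countably based, since the $N_i$ can then be chosen with trivial intersection.

\begin{lem}\label{lem:avoid}
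Let $V$ be an open subgroup whose elements of finite order lie in $N$.
\begin{enumerate}
\item For $N'\leq N\cap V$, the map $\uE_{N'}/E_{N'}\to\uE_N/E_N$ is $V$--equivariantly null-homotopic.
\item If $s>\ucd G$, then every class in $H^s(G;M)$ that is inflated from $H^s(G/N;M^N)$ vanishes on $V$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $N'\leq N\cap V$. Each isotropy group of the $V$--space $\uE_{N'}$ is contained in a group $V\cap FN'=(V\cap F)N'$ with $F$ finite, and hence in $N$. For $H\leq N$ the spaces $(E_N)^H$ and $(\uE_N)^H$ are contractible. Equivariant obstruction theory gives (1). It also gives a $V$--map $\uE_{N'}\to E_N$ whose restriction to $E_{N'}$ is $V$--homotopic to the projection.

For (2), let $\uM(G/H)=M^H$. The class comes from $H^s_G(E_N;\uM)$. Its restriction to $V$ is its image in $\colim_{N'}H^s_V(E_{N'};\uM)=H^s(V;M)$. By the above, this image comes from $\colim_{N'}H^s_V(\uE_{N'};\uM)$, which is zero by $(*)$.
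\end{proof}

\subsection{Homotopy limits of towers}

\begin{pro}\label{pro:tower}
Assume that $G$ has sparse torsion and that $e=\ucd G$ is finite. Let $\{X_k\}$ be a tower of bounded above cofree $G$--spectra with $\Pi_iX_k=0$ for $i<n$. Then $\Pi_i\holim_kX_k=0$ for $i<n-e-1$.
\end{pro}

\begin{proof}
Put
\[ R_k=\hocolim_NF(\uE_N/E_N,C_nX_k),\qquad B_k=\hocolim_NF(\uE_{N+},C_nX_k). \]
The map $C_nX_k\to X_k$ is an underlying equivalence. So Proposition \ref{pro:formula} gives a tower of fiber sequences $R_k\to B_k\to X_k$.

The Postnikov tower of $C_nX_k$ has finitely many layers, all in degrees at least $n$. By $(*)$ we get $\pi_iB_k^U=0$ for $i<n-e$ and every open $U$. Hence $\Pi_i\holim_kB_k=0$ for $i<n-e-1$. It remains to show that $\Pi_*\holim_kR_k=0$.

Let $U$ be open and let $z_k\in\pi_jR_k^U$ be one element for each $k$. Each $z_k$ comes from a term of the homotopy colimit, indexed by some $N_k$. Choose an open $V\leq U$ whose elements of finite order lie in every $N_k$. By Lemma \ref{lem:avoid}(1), all the $z_k$ restrict to zero on $V$. Now consider the Milnor sequence
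\[ 0\to{\lim}^1_k\,\pi_{i+1}R_k^U\to\pi_i(\holim_kR_k)^U\to{\lim}_k\,\pi_iR_k^U\to0, \]
which is natural in $U$. Given an element of the middle group, the argument just made kills its image on the right after restriction to an open subgroup. The restricted element then lies in the ${\lim}^1$ term, where it is represented by a sequence of homotopy classes. A second restriction kills that sequence.
\end{proof}

\begin{cor}\label{cor:leftcomplete}
If $G$ has sparse torsion and $\ucd G$ is finite, then $\dd(G)$ is left complete.
\end{cor}

\begin{proof}
Let $\{X_k\}$ be a tower in $\dd(G)$ with $X_k\simeq(P_kX_{k+1})_f$, and let $X_\infty$ be its homotopy limit. Apply Proposition \ref{pro:tower} to the fibers of the maps $X_j\to X_k$, for fixed $k$. It shows that $\Pi_iX_\infty\to\Pi_iX_k$ is an isomorphism for $k>i+e$, and therefore for all $k\geq i$. So the given tower is the Postnikov tower of $X_\infty$.

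If the tower is that of a cofree spectrum $X$, it follows that $X\to X_\infty$ is an underlying equivalence of cofree spectra, hence an equivalence. Thus truncation and homotopy limit are inverse functors.
\end{proof}

\section{A generalization of Serre's theorem}

In this section we bound $\ucd G$ under the following assumption, where $m,d\geq1$.

\begin{defn}
The group $G$ is \emph{$(m,d)$--effaceable} if, for every module $M$, every class in $H^d(G;M)$ vanishes on some open normal subgroup of index at most $m$.
\end{defn}

Taking direct sums of modules shows that any two classes of degree $d$ then vanish on a common such subgroup.

\subsection{Joins}

For a finite $G$--set $A$, let $K_A$ be the complex $\zz[A]\to\zz$, in degrees $1$ and $0$. Let $\epsilon\colon\zz\to K_A$ be the inclusion. Let $J_nA$ be the $n$--fold join of $A$, regarded as a simplicial $G$--set. It has dimension at most $n-1$, and $(J_nA)^H=J_n(A^H)$ is $(n-2)$--connected if $A^H$ is nonempty. The complex $K_A^{\otimes n}$ is the cone of the augmentation $C_*(J_nA)\to\zz$.

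Suppose $A$ is nonempty, and let $I_A$ be the kernel of $\zz[A]\to\zz$. Then $K_A^{\otimes n}\simeq I_A^{\otimes n}[n]$, and $\epsilon^{\otimes n}$ represents a class
\[ \beta_A^n\in H^n(G;I_A^{\otimes n}). \]
This class is natural in the group acting on $A$. It vanishes if and only if it vanishes over some finite quotient of $G$ acting on $A$. Over a finite group it vanishes if and only if $C_*(J_nA)\to\zz$ has a section in the derived category.

\begin{lem}\label{lem:prime}
If $\beta^n_{G/N}$ vanishes on a closed subgroup $U$, then every element of prime order in $U$ lies in $N$.
\end{lem}

\begin{proof}
Otherwise $U$ contains a subgroup $C$ of prime order that acts freely on $G/N$. Then $\zz$ is a retract, in the derived category, of a bounded complex of free $\zz C$--modules. This is impossible because $C$ has cohomology in arbitrarily high degrees.
\end{proof}

We use the following compactness argument twice.

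\begin{lem}\label{lem:compact}
For every $N\leq N_0$, let $\bb_N$ be a nonempty set of subgroups $S\geq N$ with $[S:N]\leq m$. Assume that $S\mapsto SN$ carries $\bb_{N'}$ into $\bb_N$ whenever $N'\leq N$. Then there is a subgroup $F$ of order at most $m$ with $FN\in\bb_N$ for all $N\leq N_0$.
\end{lem}

\begin{proof}
The inverse limit of the nonempty finite sets $\bb_N$ contains an element $(S_N)$. Take $F=\lim_NS_N/N$.
\end{proof}

\subsection{Effaceable groups}

Write $W_GF=N_G(F)/F$ for the Weyl group of a closed subgroup $F$.

\begin{lem}\label{lem:weyl}
Let $G$ be $(m,d)$--effaceable and let $F$ be a finite subgroup. Then $|F|\leq m$, and $W_GF$ is $(m,d)$--effaceable.
\end{lem}

\begin{proof}
Put $H=N_G(F)$. Let $x\in H^d(H/F;M)$, and let $x'\in H^d(H;M)$ be its inflation. By Shapiro's lemma there is a class $y\in H^d(G;\coind_H^GM)$ whose restriction to $H$ maps to $x'$ under evaluation at the identity.

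Choose $N$ with $N\cap F=1$. Choose an open normal subgroup $U$, of index at most $m$, on which both $y$ and $\beta^d_{G/N}$ vanish. Lemma \ref{lem:prime} gives $U\cap F=1$, so $|F|\leq m$. The group $U\cap H$ maps isomorphically onto an open normal subgroup of $H/F$ of index at most $m$. Since $x'$ vanishes on $U\cap H$, the class $x$ vanishes on this subgroup.
\end{proof}

\begin{pro}\label{pro:norm}
Let $G$ be $(m,d)$--effaceable and put $a=m(d-1)+1$. Let $A$ be a finite $G$--set in which every finite subgroup of $G$ has a fixed point. Then $\beta_A^a=0$.
\end{pro}

\begin{proof}
There is an $N$, acting trivially on $A$, such that every subgroup of $G/N$ of order at most $m$ fixes a point of $A$. If there were not, Lemma \ref{lem:compact} would produce a finite subgroup of $G$ without a fixed point.

Put $J=J_d(G/N)$. Choose an open normal subgroup $U$ of index $k\leq m$ on which $\beta^d_{G/N}$ vanishes. The class already vanishes on $\bar U=U/N'$ for some $N'\leq N\cap U$. Put $Q=G/N'$. There is then a chain map from a free $\zz\bar U$--resolution of $\zz$ to $C_*(J)$ that is compatible with the augmentations. By the Dold--Kan correspondence we get maps of simplicial $\zz\bar U$--modules
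\[ P\longrightarrow\zz[J]\longrightarrow\zz, \]
where $P$ is degreewise free abelian and the composite is a weak equivalence.

Apply tensor induction from $\bar U$ to $Q$ in each simplicial degree. This is the functor
\[ T(M)=\bigotimes_{c\in Q/\bar U}\zz[c]\otimes_{\zz\bar U}M, \]
with $Q$ permuting the factors. We obtain maps of simplicial $\zz Q$--modules
\[ T(P)\longrightarrow\zz[Y]\longrightarrow\zz,\qquad Y=\prod_{c\in Q/\bar U}c\times_{\bar U}J. \]
The composite is a weak equivalence by the K\"unneth theorem. So $C_*(Y)\to\zz$ has a section in the derived category of $Q$.

As a simplicial set $Y$ is $J^k$, so its dimension is at most $a-1$. Let $H\leq G$ be the stabilizer of a simplex of $Y$. The projection of $Y$ to the factor indexed by the trivial coset is a $U$--map to $J$, and $G/N$ acts freely on $J$. Hence $H\cap U\leq N$, and
\[ |HN/N|\leq[H:H\cap U]\leq m. \]
By the choice of $N$, the set $A^H$ is nonempty. Thus $(J_aA)^H$ is $(a-2)$--connected for every isotropy group $H$ of $Y$. Obstruction theory gives a cellular $Q$--map $|Y|\to|J_aA|$. Therefore $C_*(J_aA)\to\zz$ has a section in the derived category.
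\end{proof}

\begin{cor}\label{cor:uniform}
In the situation of Proposition \ref{pro:norm} there are arbitrarily small $N$ with the following property. For every subgroup $S=FN$ with $F$ finite, the class $\beta^a_{A^S}$ vanishes over the finite group $W_GS$.
\end{cor}

\begin{proof}
Fix $N_0$ acting trivially on $A$. For $N\leq N_0$, let $\bb_N$ be the set of subgroups $S=FN$ for which the class does not vanish. We have $[S:N]\leq m$ by Lemma \ref{lem:weyl}. For $N'\leq N$, the class for $FN'$ is pulled back from the class for $FN$ along $W_G(FN')\to W_G(FN)$. So $\bb_{N'}$ maps to $\bb_N$.

Suppose that every $\bb_N$ is nonempty, and let $F$ be given by Lemma \ref{lem:compact}. We have $W_GF=\lim_NW_G(FN)$, and cohomology turns this limit into a colimit \cite[I.2.2]{sgc}. Hence $\beta^a_{A^F}$ does not vanish over $W_GF$. But $W_GF$ is $(m,d)$--effaceable, and each of its finite subgroups fixes a point of $A^F$. This contradicts Proposition \ref{pro:norm}.
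\end{proof}

\subsection{The bound on the Bredon dimension}

We now assemble the information from the Weyl groups. Let $\uK_A$ be the complex of coefficient systems $\uz[A]\to\uz$, and let $\epsilon\colon\uz\to\uK_A$ be the inclusion. Tensor products are formed objectwise. Then $\uK_A^{\otimes n}$ is the cone of the augmentation of the Bredon chain complex $\uC_*(J_nA)$. Tensoring with it preserves quasi-isomorphisms.

\begin{lem}\label{lem:glue}
Let $Q$ be a finite group, and let $\hh$ be a family of subgroups of order less than $2^\ell$. Let $A$ be a finite $Q$--set. Assume, for every $S\in\hh$, that $A^S$ is nonempty and that $\beta^a_{A^S}$ vanishes over $W_QS$. Then the composite $\zz_{\hh}\to\uz\to\uK_A^{\otimes a\ell}$ is zero in the derived category of coefficient systems.
\end{lem}

\begin{proof}
Let $\hh_j$ consist of the members of $\hh$ of order less than $2^j$. We show by induction that $\zz_{\hh_j}\to\uK_A^{\otimes aj}$ is zero. This is clear for $j=0$, since $\hh_0$ is empty.

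Assume it for $j$, and put $D=\zz_{\hh_{j+1}}/\zz_{\hh_j}$. The map $\zz_{\hh_{j+1}}\to\uK_A^{\otimes aj}$ factors through a map $u\colon D\to\uK_A^{\otimes aj}$. So the map in the next case is the composite
\[ \zz_{\hh_{j+1}}\longrightarrow D\xrightarrow{1\otimes\epsilon^{\otimes a}}D\otimes\uK_A^{\otimes a}\xrightarrow{u\otimes1}\uK_A^{\otimes a(j+1)}. \]
No member of $\hh_{j+1}\setminus\hh_j$ properly contains another. A coefficient system supported on these subgroups is therefore the same thing as a choice of one $W_QS$--module for each conjugacy class of them. The inclusion of such systems into all coefficient systems is exact. The middle map is the image under this inclusion of the maps $\zz\to K_{A^S}^{\otimes a}$. These are zero in the derived categories of the groups $W_QS$ by assumption.
\end{proof}

\begin{thm}\label{thm:serre}
If $G$ is $(m,d)$--effaceable, then
\[ \ucd G<\bigl(m(d-1)+1\bigr)\bigl(\lfloor\log_2m\rfloor+1\bigr). \]
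\end{thm}

\begin{proof}
Write the right hand side as $r=a\ell$, with $a$ as above. Fix $N_0$ and put $A=A_{N_0}$. Every finite subgroup $F$ fixes the point $FN_0$ of $A$. Choose $N\leq N_0$ as in Corollary \ref{cor:uniform}. The images of the finite subgroups of $G$ form a family $\hh$ in $Q=G/N$, and their orders are at most $m<2^\ell$. By Lemma \ref{lem:glue}, the inclusion $\zz_{\hh}\to\uz$ factors through $\uC_*(J_rA)$ in the derived category.

Inflate from $Q$ to $G$, by evaluating a coefficient system at the image of a subgroup. This functor is exact and sends $\zz_{\hh}$ to $\zz_{\ff_N}$. The augmentation of $\uC_*(J_rA)$ takes values in $\zz_{\ff_{N_0}}$. So we get maps
\[ \zz_{\ff_N}\longrightarrow\uC_*(J_rA)\longrightarrow\zz_{\ff_{N_0}} \]
in the derived category. Their composite is a map of coefficient systems. It is the inclusion, because this holds after composing with the monomorphism $\zz_{\ff_{N_0}}\to\uz$. The middle term is a complex of projectives in degrees $0,\dots,r-1$. Hence $H^s_G(\uE_{N_0};\uM)\to H^s_G(\uE_N;\uM)$ is zero for all $s\geq r$ and all $\uM$.
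\end{proof}

\section{Comparison of homotopy fixed points}\label{sec:main}

We prove the main theorem and then relate its conditions to virtual cohomological dimension.

\subsection{The comparison theorem}

\begin{thm}\label{thm:main}
The following are equivalent for a profinite group $G$.
\begin{enumerate}
\item The group $G$ is convergent.
\item The category $\dd(G)$ of discrete $G$--spectra is left complete.
\item The derived category of discrete $G$--modules is left complete.
\item For every sequence of classes $x_n\in H^n(G;M_n)$, $n\geq1$, there is an open subgroup on which all the $x_n$ vanish.
\item There is an integer $e$ such that any countably many cohomology classes of $G$ of degrees greater than $e$, with any coefficients, vanish on a common open subgroup.
\item The Bredon dimension $\ucd G$ is finite and $G$ has sparse torsion.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (2) implies (1). To see that (1) implies (4), apply Lemma \ref{lem:test} to the $G$--spectra $Y_n$ with $Y_n^U=\Sigma^nH(M_n^U)$. By Proposition \ref{pro:formula} we have $\pi_0Y_n^{hU}=H^n(U;M_n)$.

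The derived category in (3) is the category of hypercomplete sheaves of $H\zz$--modules \cite[Corollary 2.1.2.3]{sag}. Its forgetful functor to $\dd(G)$ is conservative and t-exact, and it preserves limits. So (2) implies (3). The proof of Lemma \ref{lem:test}, applied to $\bigoplus_nM_n[n]$, shows that (3) implies (4).

Corollary \ref{cor:leftcomplete} says that (6) implies (2). Every cohomology class is inflated from a finite quotient, so (6) implies (5) by Lemma \ref{lem:avoid}(2). Any finitely many classes of positive degree vanish on a common open subgroup, so (5) implies (4).

It remains to deduce (6) from (4). Suppose that $G$ is not $(n,n)$--effaceable for any $n$. For each $n$ choose a class $x_n$ of degree $n$ that vanishes on no open normal subgroup of index at most $n$. By (4), all the $x_n$ vanish on one open normal subgroup. Taking $n$ to be its index gives a contradiction. So $G$ is $(m,m)$--effaceable for some $m$. Theorem \ref{thm:serre} shows that $\ucd G$ is finite, and Lemma \ref{lem:weyl} shows that all elements of finite order have order at most $m$.

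We turn to the torsion. Let $Z_1,Z_2,\dots$ be compact sets of elements of prime order. Each $Z_n$ is disjoint from some open normal subgroup $N'_n$. Apply (4) to the classes $\beta^n_{G/N'_n}$. By Lemma \ref{lem:prime} we obtain an open subgroup that is disjoint from all the $Z_n$.

Now let a sequence $N_n$ be given. We construct open subgroups $V_r$ such that every element of $V_r$ of order at most $r$ lies in $\bigcap_nN_n$. Put $V_1=G$. For $r\geq2$ choose a prime $p$ dividing $r$. The compact set
\[ \{g\in V_{r-1}\setminus N_n \mid g^r=1\} \]
consists of elements of order exactly $r$. So its image $Z_n$ under $g\mapsto g^{r/p}$ is a compact set of elements of order $p$. Let $V_r$ be an open subgroup of $V_{r-1}$ that is disjoint from all the $Z_n$. It has the required property. The subgroup $V_m$ shows that $G$ has sparse torsion.
\end{proof}

\subsection{Virtual cohomological dimension}

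\begin{cor}\label{cor:vcd}
Let $G$ be countably based or virtually torsion-free. Then $G$ is convergent if and only if it has finite virtual cohomological dimension.
\end{cor}

\begin{proof}
Finite virtual cohomological dimension implies condition (5). Conversely, assume (6). In both cases $G$ has a torsion-free open subgroup $V$. For $s>\ucd G$, Lemma \ref{lem:avoid}(2) shows that restriction from $G$ to $V$ is zero in degree $s$ for all coefficients. By Shapiro's lemma, every class in $H^s(V;M)$ is the image of the restriction of a class in $H^s(G;\coind_V^GM)$. Hence $H^s(V;M)=0$.
\end{proof}

\begin{cor}
Let $k$ be a field. The category of hypercomplete \'etale sheaves of spectra on $\operatorname{Spec}k$ is left complete if and only if the absolute Galois group of $k$ has finite virtual cohomological dimension.
\end{cor}

\begin{proof}
By the Artin--Schreier theorem, the absolute Galois group of $k$ has a torsion-free subgroup of index at most two.
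\end{proof}

\subsection{An example}

The next result shows that Corollary \ref{cor:vcd} fails for arbitrary profinite groups, already in the smallest uncountable weight.

\begin{thm}\label{thm:example}
For every prime $p$ there is a convergent pro--$p$ group of weight $\aleph_1$ and of infinite virtual cohomological dimension.
\end{thm}

\begin{proof}
For a finite set $S$, let $\Phi(S)$ be the pro--$p$ completion of the free product of groups $\langle g_s\rangle\cong\zz/p$, for $s\in S$. For a profinite set $T$, let $\Phi(T)$ be the limit of the groups $\Phi(S)$ over the finite discrete quotients $S$ of $T$. Each $t\in T$ gives an element $g_t$. Let $\chi\colon\Phi(T)\to\zz/p$ send every $g_t$ to $1$. For finite $T$, the kernel of $\chi$ is a free pro--$p$ group by the Kurosh subgroup theorem. In general it is an inverse limit of free pro--$p$ groups. So $H^s(\ker\chi;M)=0$ for $s>2$ and all $M$.

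For a countable ordinal $\alpha$, give $[0,\alpha]$ the order topology and put $G_\alpha=\Phi([0,\alpha])$. This group is countably based. If $\alpha<\beta$, then $[0,\alpha]$ is open and closed in $[0,\beta]$. So there is a surjection $G_\beta\to G_\alpha$ that sends $g_t$ to $g_t$ for $t\leq\alpha$, and to the identity for $t>\alpha$. Let $G=\lim_{\alpha<\omega_1}G_\alpha$. Its weight is at most $\aleph_1$.

Every open subgroup of $G$ contains the kernel of some projection $G\to G_\alpha$. It therefore contains the element $g_{\alpha+1}$, which has order $p$. So $G$ has infinite virtual cohomological dimension.

Any countably many cohomology classes of $G$ are inflated from a single $G_\alpha$, because a countable set of countable ordinals is bounded in $\omega_1$. Those of degree greater than $2$ vanish on the kernel of $G\to G_\alpha\xrightarrow{\chi}\zz/p$. Thus condition (5) holds and $G$ is convergent. By Corollary \ref{cor:vcd} it is not countably based.
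\end{proof}

\begin{rem}
Neither half of condition (6) implies the other. The group $\prod_{\mathbb N}\zz_p$ is torsion-free and has infinite cohomological dimension, so it has sparse torsion and infinite Bredon dimension. The group $\lim_{\alpha<\omega}G_\alpha$ is $(p,3)$--effaceable, so it has finite Bredon dimension. It is countably based and not virtually torsion-free, so its torsion is not sparse.
\end{rem}

\section{Compact Hausdorff groups}

We reduce the case of a compact Hausdorff group $G$ to the profinite case.

\subsection{Change of groups}

\begin{pro}\label{pro:virtual}
Let $L\in\lie(G)$. Then $G$ is convergent if and only if $L$ is convergent.
\end{pro}

\begin{proof}
The groups $N\in\lie(G)$ with $N\leq L$ are cofinal in $\lie(L)$ \cite[Lemma 2.6]{fau}. So the restriction functor $\res$ from $G$--spectra to $L$--spectra preserves underlying homotopy groups. It has a left adjoint $\ind=G_+\wedge_L-$ and a right adjoint $\coind=F_L(G_+,-)$. For $N\leq L$ we have
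\[ (\ind X)^N\simeq (G/N)_+\wedge_{L/N}X^N,\qquad(\coind X)^N\simeq F_{L/N}((G/N)_+,X^N). \]
The map $G/N\to G/L$ is a principal $L/N$--bundle over a closed manifold, of dimension $c$ say. Filter $G/L$ by the skeleta of a triangulation and pass to the colimit over $N$. This gives natural spectral sequences with local coefficients
\[ H_s(G/L;\Pi_tX)\Rightarrow\Pi_{s+t}\ind X,\qquad H^s(G/L;\Pi_tX)\Rightarrow\Pi_{t-s}\coind X, \]
concentrated in $0\leq s\leq c$. Hence all three functors preserve underlying equivalences. By adjunction $\res$ and $\coind$ preserve cofree objects, so they commute with $(-)_f$. In particular $(\coind X)^{hG}\simeq X^{hL}$.

Let $X$ be an $L$--spectrum. By the second spectral sequence, the map
\[ \coind P_nX\to P_k\coind P_nX \]
is an underlying equivalence for $k\geq n$, and the map
\[ P_k\coind X\to P_k\coind P_nX \]
is an underlying equivalence for $n>k+c$. Computing $\holim_{k,n}(P_k\coind P_nX)^{hG}$ in the two possible orders identifies $\gamma_{\coind X}$ with $\gamma_X$. So $L$ is convergent if $G$ is.

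Conversely, let $L$ be convergent. By the first part, so is every $N\in\lie(G)$ with $N\leq L$. For a $G$--spectrum $Y$, the map $Y_f\to\holim_n(P_nY)_f$ is then an equivalence on $N$--fixed points for all these $N$, since restriction commutes with $P_n$ and $(-)_f$. It is thus an underlying equivalence between cofree spectra, and hence an equivalence.
\end{proof}

\subsection{The classification}

\begin{thm}\label{thm:compact}
A compact Hausdorff group $G$ is convergent if and only if it has a closed normal subgroup $L$ such that $G/L$ is a Lie group and $L$ is a profinite group with finite Bredon dimension and sparse torsion.

If $G$ is second countable, then it is convergent if and only if it is an extension of a compact Lie group by a profinite group of finite cohomological dimension.
\end{thm}

\begin{proof}
By Proposition \ref{pro:virtual} and Theorem \ref{thm:main}, the first claim follows once we show that a convergent group $G$ has a profinite member of $\lie(G)$. We first show that the dimensions of the groups $G/N$ are bounded.

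Suppose that $\dim G/N_i\to\infty$ for a sequence $N_1,N_2,\dots$. Let $u_i\in H^4(B(G/N_i);\qq)$ be the degree four part of the Chern character of a faithful unitary representation of $G/N_i$. If a circle maps nontrivially to $G/N_i$, with weights $w_j$ on this representation, then $u_i$ pulls back to $\frac12\sum_jw_j^2t^2\in H^*(BS^1;\qq)=\qq[t]$. This class is not nilpotent.

Let $H\qq$ have the trivial action. By Proposition \ref{pro:formula}, for $L=G$ and for every $L\in\lie(G)$ we have
\[ \pi_0(\Sigma^nH\qq)^{hL}=\colim_{N\leq L}H^n(B(L/N);\qq). \]
Apply Lemma \ref{lem:test} to the powers $u_i^i$. It gives one $L\in\lie(G)$ such that each $u_i^i$ vanishes on $B(L/N)$ for some $N\leq L\cap N_i$. Every circle in $L/N$ then maps trivially to $G/N_i$. The identity component of $L/N$ is generated by circles, so $LN_i/N_i$ is finite. Hence $\dim G/N_i\leq\dim G/L$ for all $i$, a contradiction.

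Choose $L\in\lie(G)$ with $\dim G/L$ maximal. Then $L/N$ is finite for every $N\leq L$, so $L=\lim_NL/N$ is profinite. This proves the first claim. The second follows from Corollary \ref{cor:vcd}, because every open subgroup of $L$ contains a member of $\lie(G)$ that is open in $L$.
\end{proof}

\end{document}
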